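# The sharp constant in the arithmetic weighted large sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1973 Montgomery and Vaughan proved the large sieve for Farey fractions with the weights $(N+\frac32qQ)^{-1}$. In 1984 Preissmann lowered $\frac32$ to $1.3154\ldots$. The value $1$ would have followed from the conjectured sharp form of the weighted Hilbert inequality, which Rodgers recently disproved. We prove that the value $1$ is nevertheless admissible, and that it is best possible. The same method gives the sharp leading constant $2\pi$ in the weighted mean value theorem for Dirichlet polynomials.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and $S(x)=\sum_{n=M+1}^{M+N}a_ne(nx)$. Let $\sum^*_a$ denote a sum over the reduced residues modulo $q$. The large sieve inequality of Selberg and of Montgomery and Vaughan (see [M]) is
$$\sum_{q\le Q}\sideset{}{^*}\sum_a|S(a/q)|^2\le (N-1+Q^2)\sum_n|a_n|^2. \tag{1.1}$$
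Montgomery and Vaughan [MV1] also proved the weighted form
$$\sum_{q\le Q}\frac1{N+c\,qQ}\sideset{}{^*}\sum_a|S(a/q)|^2\le\sum_n|a_n|^2 \tag{1.2}$$
with $c=\frac32$. They used it to obtain the Brun–Titchmarsh inequality without an error term. We determine the least admissible $c$.

### Previous results

Let $C$ be the least constant such that
$$\Bigl|\sum_{m\ne n}\frac{w_m\overline{w_n}}{\lambda_m-\lambda_n}\Bigr|\le C\sum_n\frac{|w_n|^2}{\min_{m\neq n}|\lambda_m-\lambda_n|} \tag{1.3}$$
for all finite families of distinct reals $\lambda_n$ and all complex $w_n$. Then (1.2) holds with $c=C/\pi$.

- Montgomery and Vaughan [MV2] proved $C\le\frac32\pi$. They asked whether $C=\pi$, which would give $c=1$.
- Preissmann [P] proved $C/\pi\le\bigl(1+\frac23\sqrt{6/5}\bigr)^{1/2}=1.3154\ldots$. To my knowledge this is the best published constant in (1.2).
- Selberg announced $C\le3.2$, which would give $c=1.018\ldots$, but no proof survives (see [Y, §1.1]).
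- Carneiro and Littmann [CL] gave a Fourier-analytic proof of $C\le2\pi$.
- Yangjit [Y] showed that the method of [MV2] and [P] cannot give a bound for $C$ below $3.19497$.
- Rodgers [R] proved in 2026 that $C>\pi$.

So the general inequality (1.3) cannot deliver $c=1$.

### New results

**Theorem 1.** *Let $Q\ge1$ and $W(q)=q\min\{Q,\frac23(q+Q)\}$. For all $M$, all $N\ge1$ and all complex $a_n$,*
$$\sum_{q\le Q}\frac1{N-1+W(q)}\sideset{}{^*}\sum_a|S(a/q)|^2\le\sum_n|a_n|^2 .$$
*In particular, (1.2) holds with $c=1$. It is false for every $c<1$, even if $N/Q^2$ is required to exceed any prescribed number.*

Unlike the earlier weighted inequalities, Theorem 1 contains (1.1). The usual arithmetic consequences improve accordingly.

**Corollary 2.** *(a) With $\sum_\chi^*$ running over the primitive characters modulo $q$,*
$$\sum_{q\le Q}\frac{q/\varphi(q)}{N-1+W(q)}\sideset{}{^*}\sum_\chi\Bigl|\sum_n a_n\chi(n)\Bigr|^2\le\sum_n|a_n|^2 .$$
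*(b) If a set of $Z$ integers in $[M+1,M+N]$ avoids $\nu(p)<p$ residue classes modulo each prime $p\le Q$, then*
$$Z\le\Bigl(\sum_{q\le Q}\frac{\mu^2(q)}{N-1+W(q)}\prod_{p\mid q}\frac{\nu(p)}{p-\nu(p)}\Bigr)^{-1}.$$

The other classical application of (1.3) is the mean value theorem
$$\Bigl|\int_{T_0}^{T_0+T}\Bigl|\sum_n a_nn^{-it}\Bigr|^2dt-T\sum_n|a_n|^2\Bigr|\le\sum_n\kappa_n\,n|a_n|^2 \tag{1.4}$$
for finitely supported $(a_n)_{n\ge1}$. Here [MV2] gives $\kappa_n\to3\pi$, and [P] gives $\kappa_n\to8.26\ldots$.

**Theorem 3.** *Inequality (1.4) holds with numbers $\kappa_n$ that satisfy both $\kappa_n<6.4$ and $\kappa_n\le2\pi+O(1/\log^2 (2n))$. Every admissible sequence has $\limsup\kappa_n\ge2\pi$.*

Finally we record a short deduction from Rodgers's theorem. It shows that Theorem 1 depends on the structure of the Farey fractions. For points $x_1,\dots,x_R$ distinct modulo $1$, put $\delta_r=\min_{s\neq r}\|x_r-x_s\|$.

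**Proposition 4.** *The least $c$ for which $\sum_r(N+c/\delta_r)^{-1}|S(x_r)|^2\le\sum_n|a_n|^2$ always holds is $C/\pi$. By [R], it exceeds $1$.*

Thus $\frac32$ can be replaced by $1$ for Farey fractions, but not for arbitrary points. We do not determine $C$, and we do not claim that the constants $\frac23$ and $6.4$ are optimal.

### Method

We start from the approach studied in [Y], which goes back to [MV2]. An eigenvector of a weighted Hilbert matrix satisfies an identity in which the signed kernel $1/(\lambda_m-\lambda_n)$ is replaced by its square. In [Y] this identity is summed over all points. Yangjit then shows that the resulting positive form is too large for configurations with a few isolated points next to a dense, equally spaced cluster.

Similar configurations occur among the Farey fractions: $0/1$ is isolated, and $1/Q,\ 1/(Q-1),\dots$ is a nearly equally spaced cluster beside it. We therefore do not sum the identity. We apply it at the single point where the eigenvector is largest relative to a test function, as in the Collatz–Wielandt bound for positive matrices. The main work is to build a test function with a peak at the end of every cluster. The peak must be high enough to absorb the effect of the isolated point, and narrow enough to have little effect on that point in return.

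## 2. A pointwise test for Hilbert's inequality

**Lemma 5.** *Let $(\lambda_n)$ be a countable family of distinct reals. Suppose that positive numbers $h_n$ and $W_n$ satisfy*
$$\sum_{n\ne m}\frac{h_n^2+2h_mh_n}{(\lambda_m-\lambda_n)^2}\le\pi^2W_m^2h_m^2\qquad\text{for every }m. \tag{2.1}$$
*Then for every finitely supported $(w_n)$ and every bounded interval $I$,*
$$\Bigl|\sum_{m\ne n}\frac{w_m\overline{w_n}}{\lambda_m-\lambda_n}\Bigr|\le\pi\sum_nW_n|w_n|^2, \tag{2.2}$$
$$\Bigl|\int_I\Bigl|\sum_nw_ne(\lambda_n\xi)\Bigr|^2d\xi-|I|\sum_n|w_n|^2\Bigr|\le\sum_nW_n|w_n|^2. \tag{2.3}$$

*Proof.* Condition (2.1) passes to subfamilies, so we may assume that the family is finite. Consider the real skew-symmetric matrix with off-diagonal entries $(W_mW_n)^{-1/2}/(\lambda_m-\lambda_n)$. To prove (2.2), it suffices to show that each of its eigenvalues $i\mu$ has $|\mu|\le\pi$.

Write a corresponding eigenvector as $(W_n^{1/2}b_n)$. Then
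$$F_m:=\sum_{n\ne m}\frac{b_n}{\lambda_m-\lambda_n}=i\mu W_mb_m .$$
Expand $|F_m|^2$, and for $n\ne l$ use
$$\frac1{(\lambda_m-\lambda_n)(\lambda_m-\lambda_l)}=\frac1{\lambda_n-\lambda_l}\Bigl(\frac1{\lambda_m-\lambda_n}-\frac1{\lambda_m-\lambda_l}\Bigr).$$
The terms with $n\neq l$ add up to
$$2\operatorname{Re}\sum_{n\ne m}\frac{b_n}{\lambda_m-\lambda_n}\Bigl(\overline{F_n}-\frac{\overline{b_m}}{\lambda_n-\lambda_m}\Bigr).$$
Since $b_n\overline{F_n}$ is purely imaginary, we obtain
$$\mu^2W_m^2|b_m|^2=\sum_{n\ne m}\frac{|b_n|^2+2\operatorname{Re}(\overline{b_m}b_n)}{(\lambda_m-\lambda_n)^2}. \tag{2.4}$$
This is the identity of [PL, Lemma 5(b)] and [Y, Lemma 2.1].

Choose $m$ to maximize $|b_m|/h_m$, and scale so that the maximum is $1$. Then (2.4) and (2.1) give $\mu^2\le\pi^2$, which proves (2.2).

The off-diagonal part of the integral in (2.3) is $(2\pi i)^{-1}$ times the difference of two forms of type (2.2), one for each endpoint of $I$. This gives (2.3). ∎

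## 3. The test for Farey fractions

**Proposition 6.** *Let the $\lambda_n$ be all the reduced fractions $a/q\in\mathbb R$ with $1\le q\le Q$, with the weights $W(q)$ of Theorem 1. Then (2.1) holds for a suitable choice of $h$.*

If $Q<2$, the points are the integers and $W(1)\ge1$, so $h\equiv1$ works. In the rest of this section $Q\ge2$.

### 3.1. Lattice formulation

Identify $a/q$ with the primitive vector $(a,q)\in\mathbb Z^2$. Define the *height* of any vector $(a,q)\in\mathbb Z^2$ to be $q/Q$. Our points form the set $\mathcal F$ of primitive vectors with height in $(0,1]$.

Fix $\mathbf m\in\mathcal F$ and let $\mathbf n$ run over $\mathcal F\setminus\{\mathbf m\}$. We always write $u$ for the height of $\mathbf m$, $v$ for the height of $\mathbf n$, and $k=\det(\mathbf m,\mathbf n)\ne0$. The two fractions are at distance $|k|/(Q^2uv)$.

Put $h_{\mathbf n}=z_{\mathbf n}/v$ and $\omega(u)=\min\{1,\frac23(1+u)\}$. Condition (2.1) becomes
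$$\Sigma:=\sum_{\mathbf n}\frac{u^2z_{\mathbf n}^2+2uv\,z_{\mathbf m}z_{\mathbf n}}{k^2}\le\pi^2\omega(u)^2z_{\mathbf m}^2. \tag{3.1}$$

The integer vectors with a given value of $k$ form a coset of $\mathbb Z\mathbf m$, which we call a *line*. Their heights form an arithmetic progression with difference $u$. The sum of $u^2+2uv=(v+u)^2-v^2$ over the heights $v\in(0,1]$ on a line telescopes, and is at most $(1+u)^2$. Hence
$$B:=\sum_{\mathbf n}\frac{u^2+2uv}{k^2}\le\frac{\pi^2}3(1+u)^2. \tag{3.2}$$
So $z\equiv1$ already gives the weights $q(q+Q)/\sqrt3$, and hence $c=2/\sqrt3$. To reach $c=1$ we raise $z$ at certain vectors of height close to $1$.

### 3.2. The test function

Let $\mathbf n\in\mathcal F$ have height $v>\frac23$, so that its denominator is at least $2$. The vectors $\mathbf p$ with $\det(\mathbf n,\mathbf p)=\pm1$ form two cosets $\pm\mathbf p_0+\mathbb Z\mathbf n$, and none has height $0$. Choose one of least positive height. Call it the *parent* $\mathbf p_{\mathbf n}$, and let $\varepsilon_{\mathbf n}$ be its height. The description by cosets gives two facts.

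**(P1)** If $\det(\mathbf n,\mathbf p)=\pm1$, then $\varepsilon_{\mathbf n}$ is the distance from the height of $\mathbf p$ to $v\mathbb Z$. In particular $\varepsilon_{\mathbf n}\le v/2$.

**(P2)** If $\det(\mathbf n,\mathbf p)=\pm1$ and the height of $\mathbf p$ lies in $(0,v/2)$, then $\mathbf p=\mathbf p_{\mathbf n}$.

For $t>0$ define
$$g(t)=\frac{(1-3t)_+^2}{6t},\qquad Y(t)=1+g(t).$$
Thus $Y(t)=\frac1{6t}+\frac{3t}2$ for $t\le\frac13$, and $Y(t)=1$ for $t\ge\frac13$. The function $Y$ is $C^1$, and
$$Y(t)\ge\max\Bigl\{1,\frac1{6t}\Bigr\},\qquad 0\le-Y'(t)\le\frac1{6t^2},\qquad 0\le Y''(t)\le\frac1{3t^3}\quad(t\neq\tfrac13). \tag{3.3}$$

If $v\le\frac23$, put $z_{\mathbf n}=1$. If $v>\frac23$, put
$$s_{\mathbf n}=1-v,\qquad t_{\mathbf n}=s_{\mathbf n}+\sqrt{\varepsilon_{\mathbf n}},\qquad z_{\mathbf n}=\sqrt{Y(t_{\mathbf n})}.$$
Call $\mathbf n$ *raised* if $z_{\mathbf n}>1$. A raised vector has $v>\frac23$, $t_{\mathbf n}<\frac13$ and $\varepsilon_{\mathbf n}<\frac19$.

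For raised $\mathbf n$, expand $\mathbf m$ in the basis $\mathbf n,\mathbf p_{\mathbf n}$ of $\mathbb Z^2$. For some integer $j$,
$$\mathbf m=j\mathbf n\pm k\,\mathbf p_{\mathbf n},\qquad\text{and so}\qquad |k|\,\varepsilon_{\mathbf n}=|u-jv|. \tag{3.4}$$

We shall also need the sums $G_b=\sum_{k\ge1}k^{-2}g((bk)^{-1/2})$. With $t=(bx)^{-1/2}$, the function $x^{-2}g((bx)^{-1/2})$ equals $\frac{b^2}6t^3(1-3t)_+^2$. As a function of $x>0$ it is unimodal, with integral $b/27$ and maximum $2b^2/9375$. Therefore $G_b\le b/27+2b^2/9375$, and
$$G_1<0.0375,\qquad G_3<0.115. \tag{3.5}$$

### 3.3. Proof of (3.1) when $u\le\frac23$

Here $z_{\mathbf m}=1$, so
$$\Sigma=B+\sum_{\mathbf n\text{ raised}}\frac{u^2(z_{\mathbf n}^2-1)+2uv(z_{\mathbf n}-1)}{k^2}. \tag{3.6}$$

*Raised vectors with parent $\mathbf m$.* These exist only if $u<\frac19$. They lie on the two lines $k=\pm1$ and have $t_{\mathbf n}=1-v+\sqrt u\ge\sqrt u$. Since $Y(t)\le1/(3t)$ for $t\le\frac13$, we have $u^2z_{\mathbf n}^2\le u^{3/2}/3\le\frac1{81}$. Hence $u(z_{\mathbf n}+1)\le\frac29$, and the numerator in (3.6) is at most $\frac{20}9u(z_{\mathbf n}-1)$.

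On each line, the intervals $(t_{\mathbf n}-u,t_{\mathbf n})$ are disjoint subsets of $(0,\frac13)$. As $Y$ is nonincreasing, the total contribution is at most
$$\frac{40}9\int_0^{1/3}\bigl(\sqrt{Y(t)}-1\bigr)dt\le\frac{40}9\int_0^{1/3}\Bigl(\frac{1+\frac92t^2}{\sqrt{6t}}-1\Bigr)dt=\frac{40}9\Bigl(\frac{11}{5\sqrt{18}}-\frac13\Bigr)<0.83.$$

*Other raised vectors.* In (3.4) we have $j\ne0$, because $j=0$ would force the primitive vector $\mathbf m$ to equal $\mathbf p_{\mathbf n}$. Thus $|k|\varepsilon_{\mathbf n}\ge v-u\ge\frac13-s_{\mathbf n}$, and
$$t_{\mathbf n}\ge s_{\mathbf n}+\sqrt{(\tfrac13-s_{\mathbf n})/|k|}.$$
The right side is concave in $s_{\mathbf n}\in[0,\frac13]$, with endpoint values $(3|k|)^{-1/2}$ and $\frac13$. Since $t_{\mathbf n}<\frac13$, it follows that $t_{\mathbf n}\ge(3|k|)^{-1/2}$.

Using $2(z-1)\le z^2-1$, the numerator in (3.6) is therefore at most $u(1+u)\,g((3|k|)^{-1/2})$. Each line contains at most $1+\frac1{3u}\le\frac1u$ raised vectors. The total contribution is at most $2G_3(1+u)<0.23(1+u)$.

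Combining these bounds with (3.2),
$$\Sigma\le\frac{\pi^2}3(1+u)^2+0.23(1+u)+0.83\cdot\mathbf 1_{u<1/9}.$$
Since $1.06<\pi^2/9$, this is at most $\frac49\pi^2(1+u)^2$, which proves (3.1) for $u\le\frac12$. For $\frac12<u\le\frac23$ it is at most $\frac{25}{27}\pi^2+0.39<\pi^2$, which again proves (3.1).

### 3.4. The case $u>\frac23$: the effect of the peaks

Now $\omega(u)=1$. Write
$$\mathbf p=\mathbf p_{\mathbf m},\quad \varepsilon=\varepsilon_{\mathbf m},\quad\eta=\sqrt\varepsilon,\quad s=1-u,\quad t=s+\eta,\quad K=\lfloor s/\varepsilon\rfloor .$$
Put $y_{\mathbf n}=z_{\mathbf n}^2$ and $y=y_{\mathbf m}=Y(t)$. We claim that
$$\Sigma\le yB-u^2(y-1)+0.29. \tag{3.7}$$

Since $z_{\mathbf p}=1$ and $z_{\mathbf m}\le y$, the term $\mathbf n=\mathbf p$ of $\Sigma$ is at most $(u^2+2u\varepsilon)y-u^2(y-1)$. In every other term we use $2z_{\mathbf m}z_{\mathbf n}\le y+y_{\mathbf n}$, which bounds the numerator by
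$$(u^2+2uv)\,y+(u^2+uv)(y_{\mathbf n}-y).$$
So (3.7) follows once we show
$$\sum_{\mathbf n\ne\mathbf p}\frac{(u^2+uv)(y_{\mathbf n}-y)}{k^2}\le0.29. \tag{3.8}$$
Call $\mathbf m+\mathbb Z\mathbf p$ the *chain* of $\mathbf m$.

*Vectors off the chain.* Only raised $\mathbf n$ contribute positively to (3.8). For these, consider (3.4). We cannot have $j=0$, since $\mathbf m\ne\mathbf p_{\mathbf n}$. If $j=1$, then $\det(\mathbf m,\mathbf p_{\mathbf n})=\pm1$ and $\varepsilon_{\mathbf n}<\frac19<u/2$. By (P2) we would have $\mathbf p_{\mathbf n}=\mathbf p$, and $\mathbf n$ would lie on the chain.

Thus $j\ge2$ or $j\le-1$, and $|k|\varepsilon_{\mathbf n}\ge2v-1=1-2s_{\mathbf n}$. The concavity argument of §3.3, now on $[0,\frac12]$, gives $t_{\mathbf n}\ge|k|^{-1/2}$. Hence $y_{\mathbf n}-y\le g(|k|^{-1/2})$. Each line contains at most one raised vector, and $u^2+uv\le2$. These vectors therefore contribute at most $4G_1<0.15$.

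*Vectors on the chain.* Let $\mathbf n=\mathbf m+\ell\mathbf p\in\mathcal F$. Then $|k|=|\ell|$, $v=u+\ell\varepsilon$ and $\ell\le K$. Moreover
$$y_{\mathbf n}=Y(1-v+\eta)=Y(t-\ell\varepsilon).$$
Indeed, if $v\le\frac23$, both sides equal $1$. If $v>\frac23$, then (P1) gives $\varepsilon_{\mathbf n}=\min\{\varepsilon,v-\varepsilon\}$. Either $\varepsilon_{\mathbf n}=\varepsilon$, or $\varepsilon>\varepsilon_{\mathbf n}=v-\varepsilon>\frac16$ and both sides again equal $1$.

If $\eta\ge\frac13$, all the chain terms in (3.8) vanish, so assume $\eta<\frac13$. The terms with $\ell<-K$ are nonpositive. If $K=0$ there are no others, so assume $K\ge1$.

For $1\le\ell\le K$, both vectors $\mathbf m\pm\ell\mathbf p$ lie in $\mathcal F$. Put $d=\ell\varepsilon\le s$. By (3.3), the first and second differences of $Y$ are dominated by those of $1/(6t)$. So the two numerators add up to
$$2u^2\bigl(Y(t-d)+Y(t+d)-2Y(t)\bigr)+ud\bigl(Y(t-d)-Y(t+d)\bigr)\le\frac{(2u^2+ut)\,d^2}{3t(t^2-d^2)}.$$
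Here $2u^2+ut\le2u+s+\eta\le\frac73$ and $t^2-d^2\ge\eta(2s+\eta)$. Divide by $\ell^2$, sum over $\ell$, and use $K\varepsilon^2\le s\eta^2$. The chain contributes at most
$$\frac79\cdot\frac{s\eta}{(s+\eta)(2s+\eta)}\le\frac7{9(3+2\sqrt2)}<0.14 .$$
This proves (3.8), and hence (3.7).

### 3.5. The case $u>\frac23$: conclusion

For $k\ge1$, let $\Pi_k$ be the sum of $u^2+2uv$ over the vectors of $\mathcal F$ on the two lines $\pm k\mathbf p+\mathbb Z\mathbf m$. Thus $B=\sum_{k\ge1}\Pi_k/k^2$.

Let $r\in[0,u/2]$ be the distance from $k\varepsilon$ to $u\mathbb Z$. Since $2u-r>1$, these two lines contain at most three vectors with height in $(0,1]$:

| height $v$ | occurs when | value of $u^2+2uv$ |
|---|---|---|
| $r$ | $r>0$ | $u^2+2ur$ |
| $u-r$ | always | $3u^2-2ur$ |
| $u+r$ | $r\le s$ | $3u^2+2ur$ |

Therefore $\Pi_k\le4u^2$ if $r>s$, and in all cases
$$\Pi_k\le7u^2+2us=5u^2+2u\le7. \tag{3.9}$$

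If $u\le\frac89$, then $B\le\frac{464}{81}\zeta(2)<9.43$. If $K=0$, then $\Pi_1\le4$, so $B\le4+7(\zeta(2)-1)<8.52$. In both cases $B+0.29<\pi^2$. Since $y\geq1$, (3.7) then gives $\Sigma\le\pi^2y$, which is (3.1).

It remains to treat $s<\frac19$ and $K\ge1$. Put $L=(u-s)/\varepsilon>K$. The vector $k\mathbf p$ is not primitive for $k\ge2$, so it does not count towards $\Pi_k$. The table and (3.9) give
$$\Pi_k\le\begin{cases}7u^2+2u\varepsilon,&k=1,\\ 6u^2,&2\le k\le K,\\ 3u^2,&K<k<L,\\ 3u^2+4,&k\ge L.\end{cases}$$
(In the third range $r>s$, and the only candidates are $k\mathbf p$ and $\mathbf m-k\mathbf p$.) Also
$$\sum_{k>K}\frac1{k^2}\ge\frac1{K+1},\qquad\sum_{k\ge L}\frac1{k^2}\le\frac1{L-\frac12}=\frac{\varepsilon}{1-2s-\varepsilon/2}\le\frac{18}{13}\,\varepsilon .$$
It follows that
$$B\le u^2+\Bigl(\pi^2-\frac3{K+1}\Bigr)u^2+8\varepsilon .$$

Set $D=\pi^2+u^2-B$. Since $1-u^2\ge\frac{17}9s$ and $\varepsilon\le s/K$,
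$$D\ge\frac3{K+1}+\alpha_Ks,\qquad\text{where}\quad\alpha_K=\frac{17}9\Bigl(\pi^2-\frac3{K+1}\Bigr)-\frac8K .$$
The numbers $\alpha_K$ increase with $K$, and $\alpha_1>7$, $\alpha_2>12$, $\alpha_3>14.5$.

By (3.7), $\Sigma\le\pi^2y-yD+1.29$. Since $y\ge\max\{1,1/(6t)\}$, it suffices to show that
$$D\ge1.29\qquad\text{or}\qquad D\ge7.74\,t=7.74(s+\eta).$$
We use $\eta\le\sqrt{s/K}$.

- If $K=1$, then $D\ge1.5$.
- If $K=2$, then $D\ge1+12s$. For $s\ge\frac1{40}$ this is at least $1.3$. For $s<\frac1{40}$ we have $\eta<\frac18$, so $D\ge8\eta+12s\ge7.74\,t$.
- If $K\ge3$, the arithmetic–geometric mean inequality gives
$$D\ge7.74s+\Bigl(6.76s+\frac9{4K}\Bigr)\ge7.74s+7.8\sqrt{s/K}\ge7.74\,t .$$

This completes the proof of (3.1), and of Proposition 6. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**The inequality.** By Proposition 6, (2.3) holds for the fractions $a/q\in\mathcal F$ with the weights $W(q)$. By duality, for every bounded interval $I$ and every $F\in L^2(I)$,
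$$\sum_{a/q\in\mathcal F}\frac1{|I|+W(q)}\Bigl|\int_IF(\xi)\,e(a\xi/q)\,d\xi\Bigr|^2\le\int_I|F|^2 . \tag{4.1}$$

Let $0<\rho<1$. Take $I=[M+1,M+N+\rho]$ and $F=\rho^{-1/2}\sum_na_n\mathbf 1_{[n,n+\rho]}$. Then $\int_I|F|^2=\sum_n|a_n|^2$, and
$$\int_I F(\xi)e(x\xi)\,d\xi=S(x)\psi(x),\qquad\text{where}\quad\psi(x)=\rho^{-1/2}\int_0^\rho e(x\xi)\,d\xi .$$
Parseval's identity on $[0,1]$ gives $\sum_{j\in\mathbb Z}|\psi(x+j)|^2=1$ for every $x$. Grouping the fractions in (4.1) modulo $1$, we obtain
$$\sum_{q\le Q}\frac1{N-1+\rho+W(q)}\sideset{}{^*}\sum_a|S(a/q)|^2\le\sum_n|a_n|^2 .$$
Now let $\rho\to0$.

**Sharpness.** Fix an integer $\ell\ge0$, and suppose that (1.2) holds with a constant $c\ge0$ whenever $N\ge\ell Q^2$. Fix an integer $J\ge1$ and a number $0<\tau<\frac12$.

Let $Q$ be a large integer, and let $n$ run over the $N$ integers in $[-\tau Q^2,(\ell+\tau)Q^2]$. Apply the dual of (1.2) with coefficient $1$ at the fractions $1/(Q-j)$, $0\le j<J$, and coefficient $0$ elsewhere. This gives
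$$\sum_n\Bigl|\sum_{j=0}^{J-1}e\Bigl(\frac n{Q-j}\Bigr)\Bigr|^2\le J(N+cQ^2).$$
Here $n/(Q-j)=n/Q+jn/Q^2+O_{J,\ell}(1/Q)$. Divide by $JQ^2$ and let $Q\to\infty$:
$$\int_{-\tau}^{\ell+\tau}\Phi_J(x)\,dx\le\ell+2\tau+c,\qquad\text{where}\quad\Phi_J(x)=\frac1J\Bigl|\sum_{j=0}^{J-1}e(jx)\Bigr|^2 .$$
Since $\Phi_J$ is the Fejér kernel, the integral tends to $\ell+1$ as $J\to\infty$. Letting $\tau\to0$ gives $c\ge1$. ∎

**Corollary 2.** Combine Theorem 1 with two standard inequalities (see [IK, Chapter 7]). For (a), use
$$\frac q{\varphi(q)}\sideset{}{^*}\sum_\chi\Bigl|\sum_na_n\chi(n)\Bigr|^2\le\sideset{}{^*}\sum_a|S(a/q)|^2 .$$
For (b), let $(a_n)$ be the indicator function of the set and use Montgomery's inequality
$$\sideset{}{^*}\sum_a|S(a/q)|^2\ge Z^2\mu^2(q)\prod_{p\mid q}\frac{\nu(p)}{p-\nu(p)}.\qquad∎$$

## 5. Proof of Theorem 3

Apply Lemma 5 with $\lambda_n=\log n$ and $h_n=1/n$. Condition (2.1) holds with $\pi W_m=m\sqrt{E_m}$, where
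$$E_m=\sum_{n\ne m}\Bigl(\frac1{n^2}+\frac2{mn}\Bigr)\frac1{\log^2(n/m)} .$$
After the substitution $t=-2\pi\xi$, inequality (2.3) becomes (1.4) with $\kappa_n=2\sqrt{E_n}$.

To estimate $E_m$, put $f(x)=x^{-2}-\bigl(2\sinh\frac x2\bigr)^{-2}$ and $f(0)=\frac1{12}$. Then
$$\frac1{\log^2(n/m)}=\frac{mn}{(m-n)^2}+f\Bigl(\log\frac nm\Bigr). \tag{5.1}$$
The function $f$ is continuous, even and positive. It decreases on $(0,\infty)$ by Lazarević's inequality $\cosh x<(\sinh x/x)^3$. Hence $f(x)\le\min\{\frac1{12},x^{-2}\}$. Also $\int_0^\infty f=\bigl[\frac12\coth\frac x2-\frac1x\bigr]_0^\infty=\frac12$.

Let $H_m=\sum_{j\le m}1/j$. The first term of (5.1) contributes to $E_m$ the amount
$$\sum_{n\ne m}\Bigl(\frac3{(m-n)^2}+\frac1{n(m-n)}\Bigr)=\pi^2-3\sum_{j\ge m}\frac1{j^2}+\frac{2H_{m-1}-H_m}m\le\pi^2+\frac{H_m-3}m .$$
For the second term, we have $\sum_{n<m}\frac1nf(\log\frac nm)\le H_m/12$. Since $\frac1n\le\log\frac n{n-1}$, we also have $\sum_{n>m}\frac1nf(\log\frac nm)\le\int_0^\infty f=\frac12$. Together with $H_m\le1+\log m$, this yields
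$$E_m\le\pi^2+\frac76\cdot\frac{\log m-\frac57}m+\sum_{n\ge1}\frac{f(\log(n/m))}{n^2}.$$

The middle term is at most $\frac76e^{-12/7}<0.211$, and the last sum is at most $\pi^2/72<0.138$. So $E_m<10.22<3.2^2$, and $\kappa_m<6.4$. Splitting the last sum at $n=\sqrt m$ shows that it is $O(1/\log^2(2m))$. Therefore $\kappa_m\le2\pi+O(1/\log^2(2m))$.

For the lower bound, take $a_n=1$ for $X\le n<X+J$ and $a_n=0$ otherwise, and integrate over $|t|\le2\pi\tau X$. Divide (1.4) by $JX$ and let the integer $X$ tend to infinity. This gives
$$2\pi\int_{-\tau}^\tau\Phi_J(x)\,dx\le4\pi\tau+\limsup_n\kappa_n.$$
Now let $J\to\infty$ and then $\tau\to0$. ∎

## 6. Proof of Proposition 4

The admissibility of $c=C/\pi$ is the classical implication [MV1, MV2]. It also follows by applying the argument of §4 to the points $x_r+\mathbb Z$ with the weights $C/(\pi\delta_r)$.

Conversely, suppose that $c$ is admissible. Take $M=0$ and apply the dual inequality to the coefficients $w_re(-x_r/2)$. Summing the geometric series gives
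$$\sum_{r\ne s}w_r\overline{w_s}\,\frac{e(N(x_r-x_s))-1}{2i\sin\pi(x_r-x_s)}\le c\sum_r\frac{|w_r|^2}{\delta_r}.$$

Assume first that $1,x_1,\dots,x_R$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, there is a sequence of $N$ along which $w_re(Nx_r)\to\overline{w_r}$ for every $r$. The left side then tends to $i\sum_{r\ne s}w_r\overline{w_s}/\sin\pi(x_r-x_s)$. This number is real, and it changes sign when $w$ is replaced by $\overline w$. Hence
$$\Bigl|\sum_{r\ne s}\frac{w_r\overline{w_s}}{\sin\pi(x_r-x_s)}\Bigr|\le c\sum_r\frac{|w_r|^2}{\delta_r}.$$
By continuity this holds for all points that are distinct modulo $1$.

Finally, pass from the circle to the line as in [Y, Lemma 5.1]: put $x_r=\theta\lambda_r$, multiply by $\pi\theta$, and let $\theta\to0^+$. We obtain (1.3) with the constant $\pi c$. Thus $c\ge C/\pi$. ∎
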